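# Logarithmic energy threshold of long-lived discrete breathers in relaxation processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a chain of $N$ oscillators damped at its ends, the activation energy of long-lived discrete breathers has been estimated heuristically as a constant times $1/N$. Here the threshold is derived, with proofs, from the full equations of motion, and it turns out to depend on the waiting time $t$. For even potentials, every state of small energy $E$ relaxes within a time of order $N^3e^{CNE}$. In hard pinned chains with weak friction, an explicit breather shows that the exponential dependence on $NE$ is attained. The threshold of these chains is therefore of order $N^{-1}\ln(t/N^3)$ for $N^3\ll t\le N^4/\ln^{10}N$. It is exactly the low-temperature activation energy of slow relaxation.

> A nonlinear chain cooled from its ends can trap energy in a localized vibration. A more energetic breather is narrower, so it touches the ends less and lives longer. We show that no other state of small energy can improve on this mechanism, apart from a constant in the exponent. The energy needed for slow relaxation thus grows as the logarithm of the observation time.

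## I. Introduction

Discrete breathers are localized, time-periodic vibrations of nonlinear lattices. In an undamped chain of $N$ sites they appear above a total energy of order $1/N$ [1]. When a thermalized chain is cooled at its ends, they can hold energy far beyond the time $\sim N^3$ in which the slowest phonon decays [2–4].

Ming, Ling, Li and Ding [5] estimated the threshold of this slow relaxation. In the notation of Sec. II, their result is

$$e^c_{re}=2\pi^2\sqrt{\frac2\pi}\;\frac{\phi_2(v_2+4\phi_2)}{v_4+16\phi_4}\,\frac1N. \tag{1}$$

They interpret it both as a critical initial energy per site and as the activation energy in an Arrhenius law $\exp(-e^c_{re}/T)$. Their derivation averages over the phonon phases and assumes that a breather forms once a shifted frequency leaves the band. They point out that this assumption is unproved.

Piazza, Lepri and Livi [4] had argued that the lifetime of a breather is exponential in the ratio of $N$ to its width. Eckmann and Wayne [6] proved such slow decay for the discrete nonlinear Schrödinger equation at fixed $N$ and weak coupling. With Langevin baths, relaxation on the scale $N^3$ is known when the anharmonicity vanishes as $N$ grows [7, 8]; Lu [8] requires an anharmonic Hessian of order $N^{-3}$. Long-time stability of small breathers is known without friction [9]. To our knowledge, the relaxation threshold of a fixed nonlinear potential has not been bounded from both sides as $N\to\infty$.

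In this work we obtain such bounds. Let $E_c$ be the least initial energy that can survive until $t=sN^3$. For hard pinned chains we prove

$$\frac{c\ln s}{N}\le E_c\le \frac{e_*(\ln s+11\ln\ln s)}{N},\qquad e_*=\frac{8\phi_2(v_2+4\phi_2)}{3(v_4+16\phi_4)}, \tag{2}$$

and we identify $E_c$ with the activation energy. The lower bound holds for all even potentials, including the Fermi-Pasta-Ulam-$\beta$ (FPU-$\beta$) chain.

Several tools are borrowed. Exponential weights come from unique continuation theory [10], and the subharmonic averaging in Appendix A is the device of the Carleman–Levinson log-log theorem. The combination of an approximate action with soliton stability follows Refs. [9, 11].

Section II presents the model and the basic estimates. Sections III A and III B treat arbitrary states and a breather, Sec. III C gives the threshold and its thermal meaning, and Sec. III D discusses validity. Section IV concludes. The technical estimates are proved in the appendices.

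## II. Model and method

The Hamiltonian is

$$H=\sum_{n=0}^{N-1}\Big[\frac{p_n^2}{2}+V(u_n)+W(r_n)\Big],\qquad r_n=u_n-u_{n-1},$$

with free ends, $r_0=r_N=0$. The potentials $V=v_2x^2/2+v_4x^4/4+\dots$ and $W=\phi_2x^2/2+\phi_4x^4/4+\dots$ are even and analytic, with $\phi_2>0$. We consider two kinds of chains:

- *pinned* chains, with $v_2>0$ and $z_n=(u_n,p_n)$;
- *FPU* chains, with $V=0$ and $z_n=(r_n,p_n)$.

States of small energy are taken in the well of the origin, so that $H\asymp\|z\|_2^2$. A pinned chain is called *hard* if $V\ge v_2x^2/2$, $W\ge\phi_2x^2/2$ and $g=v_4+16\phi_4>0$. The hard $\varphi^4$ chain is an example.

With friction $0<\gamma\le1$ at both ends, the equations of motion are

$$\ddot u+\Omega^2u+\gamma\Gamma\dot u=f(u),\qquad \dot H=-\gamma|p_\partial|^2. \tag{3}$$

Here $\Omega^2$ is the harmonic force matrix, $f$ is the anharmonic force, $\Gamma$ projects on the end sites, and $p_\partial=(p_0,p_{N-1})$. The dispersion relation is $\omega(k)^2=v_2+4\phi_2\sin^2(k/2)$, and $\omega_+=\omega(\pi)$. We define the threshold by

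$$E_c(N,t)=\inf\{H(0):\ H(t)>1/N\}. \tag{4}$$

Throughout, $N$ is large. The positive constants $c,C$, and those implied by $\lesssim$, depend only on $V$ and $W$ unless stated otherwise.

We first embed the chain in an infinite one. Let $Z=(-\Omega^2u,p)$ for pinned chains and $Z=(r,p)$ for FPU chains, extended by zero to all integers $n$. Then

$$\dot Z=\mathcal AZ+G,\qquad |G_n|\lesssim|f_n|+|p_\partial|\,\mathbf 1_{n\in\{-1,0,N-1,N\}}, \tag{5}$$

where $\mathcal A$ generates the infinite harmonic chain. For pinned chains, all powers of $\Omega$ have exponentially decaying entries, uniformly in $N$. Thus $z$ and $Z$ have equivalent norms under slowly varying exponential weights. In both cases,

$$|f_n|\lesssim\sum_m e^{-c|n-m|}|Z_m|^3. \tag{6}$$

Let $1/N\le\beta\le\beta_0$, with $\beta_0$ small. Let $w_n(t)=\chi(t)e^{\beta(n-n_0)}$, where $n_0$ is real and $\chi\ge0$ is Lipschitz with compact support. Define

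$$[h]_j=\sup_t\Big(\beta^2\int_t^{t+\beta^{-2}}|h|^j\Big)^{1/j},\qquad \mathcal G=\sup_{1\le\sigma\le2}\big[\,\|w^\sigma G+(\partial_tw^\sigma)Z\|_1\big]_2 .$$

Appendix A proves the three estimates

$$\big[\|wZ\|_\infty\big]_6\lesssim \mathcal G/\beta+\beta^{1/2}\big[\|wZ\|_2\big]_6, \tag{7a}$$

$$\big[\|w^{3/2}Z\|_\infty\big]_6\lesssim \mathcal G/\beta, \tag{7b}$$

$$\int_0^t\|e^{\pm\beta n}Z\|_2^2\lesssim\frac{N}{\beta^2}\int_0^t\|e^{\pm\beta n}G\|_1^2+\frac N\beta\sup_{[0,t]}\|e^{\pm\beta n}Z\|_2^2. \tag{7c}$$

## III. Results

### A. Results for arbitrary initial states

Let $H(0)=E>0$ be small. With a constant $C_1\ge1$ to be chosen, set

$$\beta=\frac1N+C_1E,\qquad \Lambda=e^{4\beta N},\qquad \Theta=C_1\Lambda N^2,\qquad A=(E\beta)^{1/2}.$$

We claim that

$$H(2\Theta)\le\Big(1-\frac{c\gamma}{N\Lambda^2}\Big)H(0). \tag{8}$$

We may assume $H\ge E/2$ on $[0,2\Theta]$. Take $\chi=(1-|t-\Theta|/\Theta)_+$, write $X(t)=\|wZ\|_\infty$, and choose $n_0$ so that $[X]_6=A$.

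For $|t-\Theta|\le\Theta/2$ we have $X\gtrsim e^{-\beta n_0}(E/N)^{1/2}$. Hence $e^{-\beta n_0}\lesssim(\beta N)^{1/2}$. For $n\le N$ and $1\le\sigma\le2$, this gives $w^\sigma\lesssim\Lambda$ and $|\partial_tw^\sigma|\lesssim\Lambda/\Theta$.

We split the nonlinear source between the sites with $w_n\le1$ and those with $w_n>1$:

$$\sum_nw_n^\sigma|Z_n|^3\le X\|Z\|_2^2+X^3\sum_{w_n>1}w_n^{-1}\lesssim EX+X^3/\beta .$$

The $[\cdot]_2$ norm of the last expression is at most $2EA$. By Eqs. (5) and (6), with $p_\partial$ restricted to $[0,2\Theta]$,

$$\mathcal G\lesssim\varepsilon\beta A,\qquad \varepsilon=\frac E\beta+\frac{\Lambda(NE)^{1/2}}{\Theta\beta A}+\frac{\Lambda[p_\partial]_2}{\beta A}. \tag{9}$$

By Eq. (7b), $\tilde X=\|w^{3/2}Z\|_\infty$ obeys $[\tilde X]_6\lesssim\varepsilon A$. Splitting now at $w_n=\rho$, we find

$$\|wZ\|_2^2\lesssim\rho^2E+\tilde X^2/(\rho\beta).$$

The choice $\rho=\varepsilon^{2/3}$ gives $\beta^{1/2}[\|wZ\|_2]_6\lesssim\varepsilon^{2/3}A$. Equation (7a) then reads $A\lesssim(\varepsilon+\varepsilon^{2/3})A$. Therefore $\varepsilon\ge\varepsilon_0$, where $\varepsilon_0\in(0,1)$ does not depend on $C_1$.

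The first two terms of $\varepsilon$ are each at most $1/C_1$. With $C_1=3/\varepsilon_0$, the third term is at least $\varepsilon_0/3$. Hence

$$\int_0^{2\Theta}|p_\partial|^2\ge\beta^{-2}[p_\partial]_2^2\gtrsim\frac{E\beta}{\Lambda^2},$$

which proves Eq. (8). The argument applies with the same $\beta$ at any smaller energy, so it can be iterated.

**Result 1.** *There is $E_0>0$, independent of $N$, such that every state of a pinned or FPU chain with $H(0)=E\le E_0$ satisfies*

$$H(t)\le2E\exp\Big(-\frac{\gamma t}{CN^3e^{CNE}}\Big)\qquad\text{for all }t\ge0. \tag{10}$$

### B. Results for a breather

Consider a hard pinned chain. Let $L$ be large with $L\le\ln N$, and take

$$\eta=L/N,\qquad \delta=L^{-3},\qquad t\le N^3e^L/L^9 .$$

Then $\eta\le Le^{-L}$ and $\eta^4t\le L^{-5}$. The symbol $o(\cdot)$ refers to $L\to\infty$, uniformly in $N$ and $\gamma$.

Let $a=(\Omega^{1/2}u+i\Omega^{-1/2}p)/\sqrt2$. Appendix B constructs a variable $b=a+O(a^3)$ whose action $I=\|b\|_2^2$ is almost conserved without friction. Its envelope $\psi$ is the piecewise linear function that vanishes for $|x|\ge L/2$ and has the values

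$$\psi(x_n)=(-1)^n\frac{\mu b_n}{\eta},\qquad x_n=\eta\Big(n-\frac{N-1}2\Big),\qquad \mu^2=\frac{3g}{4\phi_2\omega_+}.$$

Define

$$S(\psi)=\int\big(|\psi'|^2+|\psi|^2-|\psi|^4\big)dx,\qquad D(\psi)=\min_\theta\|\psi-e^{i\theta}\operatorname{sech}\|_{H^1}^2 .$$

We use Weinstein's stability estimate [11]. For even $\psi\in H^1(\mathbb R)$ with $D(\psi)$ small,

$$cD(\psi)\le S(\psi)-\tfrac43+C\big(\|\psi\|_2^2-2\big)^2. \tag{11}$$

The initial state is $a_n=(-1)^n\eta\,\psi_0(x_n)/\mu$. Here $\psi_0$ is $\operatorname{sech}x$ times a smooth even cutoff on the scale $L$, equal to 1 for $|x|\le L/4$ and to 0 for $|x|\ge L/3$. By reflection symmetry, $\psi$ remains even. Initially $\|\psi-\operatorname{sech}\|_{H^1}\lesssim e^{-L/4}$.

Let $\lambda^2=v_2+2\phi_2+2\phi_2\cosh\eta$, so that $\lambda$ is the nominal breather frequency. Put

$$J=\frac{2\omega_+\mu^2}{\phi_2\eta^3}(\lambda I-H),\qquad F=\frac{H(0)-H(t)}{\eta}.$$

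Suppose that $D\le\delta$ on $[0,t]$. Appendix B shows that

$$H=\tfrac12e_*\eta\big(\|\psi\|_2^2+O(\eta)\big),\qquad J\ge S(\psi)-C\eta,\qquad J(0)=\tfrac43+o(\delta). \tag{12}$$

Appendix C shows that

$$J(t)-J(0)\le-cF/L+C\gamma\delta+o(\delta). \tag{13}$$

The negative term has a simple meaning. Friction removes energy and action in a ratio equal to the frequency of the end sites, so any loss at frequencies below $\lambda$ lowers $\lambda I-H$.

Equation (12) gives $F\lesssim\delta^{1/2}=L^{-3/2}$ and $\big|\|\psi\|_2^2-2\big|\lesssim F+e^{-L/4}$. Combining Eqs. (11)–(13), we obtain at time $t$

$$cD\le-cF/L+CF^2+C\gamma\delta+o(\delta)\le C\gamma\delta+o(\delta).$$

For small $\gamma$ and large $L$, this gives $D\le\delta/2$. By continuity, $D$ never reaches $\delta$ in the stated time range.

**Result 2.** *For a hard pinned chain there are $\gamma_0,L_0>0$ with the following property. If $\gamma\le\gamma_0$ and $L_0\le L\le\ln N$, the above state has $NH(0)=e_*L+o(1)$ and*

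$$H(t)\ge(1-CL^{-3/2})\,H(0)\qquad\text{for }0\le t\le N^3e^L/L^9. \tag{14}$$

### C. Energy threshold and results for thermal states

From here on, constants may also depend on $\gamma$. Write $t=sN^3$ with $s\ge s_0$ large.

If $NE\le c\ln s$, Eq. (10) gives $H(t)\le2Ee^{-c\sqrt s}$, which is below both $1/N$ and $E/2$. Conversely, with $L=\ln s+10\ln\ln s$ we have $e^L/L^9\ge s$, so Result 2 applies whenever $L\le\ln N$.

**Result 3.** *The lower bound in Eq. (2) holds for all pinned and FPU chains when $s_0\le s\le e^N$. The upper bound holds for hard pinned chains when $\gamma\le\gamma_0$ and $s_0\le s\le N/\ln^{10}N$. Both remain true if the level $1/N$ in Eq. (4) is replaced by $H(0)/2$.*

Now let a hard pinned chain start from its Gibbs distribution at temperature $T$, with $k_B=1$. Let $P$ be the probability that $H(t)>1/N$. The initial states concerned form an open set on which $\inf H=E_c$. Laplace's principle therefore gives $T\ln P\to-E_c$ as $T\to0$.

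We can also treat temperatures at which the typical energy $NT$ is far above $E_c$. Fix $c_0>0$, and let $T\le N^{-9/5-c_0}$ and $s\le N$.

Let $H_2$ be the harmonic energy and $P_0$ its Gibbs measure. With $P_0$-probability close to 1, we have $\|z\|_\infty^2\le T\ln^2N$ and hence $(H-H_2)/T\le1$. Since $H\ge H_2$ everywhere, the true Gibbs measure is at most $CP_0$.

Let $\ell(t')$ be the damped *harmonic* evolution of a state. Put $t_*=N^{7/5}$ and $m=N^{-9/10-c_0/3}$. Call the state regular if

$$\sup_{t'\le t_*}\|\ell(t')\|_\infty\le m,\qquad H_2(\ell(t_*))\le1/N .$$

Both conditions hold with $P_0$-probability tending to 1. For the first, the flow contracts $H_2$, so each coordinate of $\ell$ is Gaussian with variance $O(T)$. A union bound over sites and integer times suffices, because the flow is bounded in the maximum norm over unit times. The second follows from Markov's inequality and the bound

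$$\langle H_2(\ell(t'))\rangle\lesssim TN(N/t')^{1/2}\qquad(t'\le N^3), \tag{15}$$

which is proved in Appendix D.

The Gaussian isoperimetric inequality [12] states that the $R$-neighborhood of a set of standard Gaussian measure at least $1/2$ has measure at least $1-e^{-R^2/2}$. Let $E_1=c_1\ln s/N$, with $c_1$ small and $s_0$ so large that $E_1\ge1/N$. Except with probability $Ce^{-E_1/T}$, the initial state is a regular state plus a remainder $\zeta$ with $H_2(\zeta)\le E_1$.

The difference $\zeta=z-\ell$ solves Eq. (3) with the additional force $f(\zeta+\ell)-f(\zeta)$. Hence

$$\frac{d}{dt'}\sqrt{H(\zeta)}\lesssim mH(\zeta)+m^3N^{1/2}.$$

As long as $H(\zeta)\le CE_1$, the right side integrates to $o(N^{-1/2})$ over $[0,t_*]$. By continuity, $H(z(t_*))\lesssim E_1$. For small $c_1$, the lower bound of Result 3, applied over the remaining time $t-t_*\ge t/2$, gives $H(t)\le1/N$.

**Result 4.** *For a hard pinned chain at fixed $N$ and $t$,*

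$$\lim_{T\to0}T\ln P=-E_c(N,t). \tag{16}$$

*Moreover, for each $c_0>0$, all large $N$, $T\le N^{-9/5-c_0}$ and $s_0\le s\le N$,*

$$P\le C\exp\Big(-\frac{c\ln s}{NT}\Big). \tag{17}$$

### D. Validity of the results

At fixed $s\ge s_0$, Eqs. (2) and (16) prove the $1/N$ scaling of the activation energy proposed in Ref. [5]. They also show that no time-independent coefficient can be correct. For example, at $t=N^{7/2}$ the threshold is of order $\ln N/N$.

Equation (1) equals about $5.9\,e_*/N$. It thus contains the same combination of force constants as our upper bound, and corresponds to the particular value $L\approx5.9$. The logarithm is a nonlinear effect: for $f=0$ one can take $\beta=1/N$ in Sec. III A, which gives $E_c\ge e^{cs}/(2N)$.

The growth of the lifetime with both length and energy agrees qualitatively with the published simulations [3]. Those chains are too short for a quantitative test of asymptotic bounds.

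Several points are not settled here:

- The constants on the two sides of Eq. (2) do not match.
- The upper bound is not proved for FPU chains, and cubic terms in the potentials are not treated.
- We do not prove that slow relaxation becomes *typical* at $T\sim1/N$. Equation (17) shows only that it is still rare at $T=N^{-9/5-c_0}$, which for small $c_0$ lies well above the single-breather value $N^{-2}$ per site.

## IV. Conclusion and discussion

The energy threshold of slow relaxation in hard pinned chains with weak friction is of order $N^{-1}\ln(t/N^3)$ in the range of Result 3. The lower bound covers every initial state, whether it contains moving breathers, several breathers or phonons. A single centered breather attains the same order. The threshold can be measured as the low-temperature slope of an Arrhenius plot, and this slope should grow logarithmically with the observation time.

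## Appendix A: Weighted estimates

Let $\hat Z(k)=\sum_ne^{-ikn}Z_n$ with $k=\xi+i\beta$ and $-\pi/2\le\xi\le3\pi/2$. The symbol $\mathcal A(k)$ has eigenvalues $\pm i\omega(k)$ and bounded analytic projectors $P_\pm=\frac12(1\pm\mathcal A/i\omega)$. For FPU chains we take $\omega=2\sqrt{\phi_2}\sin(k/2)$.

Let $q(\xi)$ be the distance from $\xi$ to the zeros of $\omega'$. These are $0,\pi$ for pinned chains and $\pi$ for FPU chains. In the two cases, $\operatorname{Im}\omega$ equals $\phi_2\sin\xi\sinh\beta/\operatorname{Re}\omega$ and $2\sqrt{\phi_2}\cos(\xi/2)\sinh(\beta/2)$, respectively. Hence

$$|\operatorname{Im}\omega(\xi+i\beta)|\ge c\beta q(\xi). \tag{A1}$$

Differentiating $\omega^2$ shows that $\omega''\ne0$ where $q=0$, and that $\omega''$ and $\omega'''$ have no common real zero.

The field $Y_\sigma=w^\sigma Z$ has compact support in time. It solves Eq. (5) with symbol $\mathcal A(\xi+i\sigma\beta)$ and a source whose $\ell^1$ norm $h_\sigma(t)$ obeys $[h_\sigma]_2\le\mathcal G$. We integrate each component $P_\pm\hat Y_\sigma$ from the past or from the future, whichever direction is damped.

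*Wave numbers with $q\ge\beta/4$.* Van der Corput's lemma [13] states that if $|\Phi^{(j)}|\ge c$ on an interval, with $j=2$ or $3$, then

$$\Big|\int e^{it\Phi}R\,d\xi\Big|\lesssim|t|^{-1/j}\Big(\sup|R|+\int|R'|\Big).$$

We apply it with $\Phi=n\xi/t\pm\operatorname{Re}\omega$ and $R=e^{-|t\operatorname{Im}\omega|}P_\pm$.

Near $q=0$ we use $j=2$. There $\operatorname{Im}\omega$ is monotone, so the bracket is $O(e^{-c\beta^2|t|})$. On the finitely many remaining intervals the bracket is $O(e^{-c\beta|t|})$. This part of the propagator is therefore bounded from $\ell^1$ to $\ell^\infty$ by a constant times

$$|t|^{-1/2}e^{-c\beta^2|t|}+|t|^{-1/3}e^{-c\beta|t|}.$$

In the time $\tau=\beta^2t$, including the Jacobian, this kernel becomes

$$\beta^{-1}\big(|\tau|^{-1/2}e^{-c|\tau|}+|\beta\tau|^{-1/3}e^{-c|\tau|/\beta}\big).$$

Its $L^{3/2}$ norms on unit intervals sum to $O(1/\beta)$. By Young's inequality, these wave numbers contribute $O(\mathcal G/\beta)$ to $[\|Y_\sigma\|_\infty]_6$.

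*Wave numbers with $q<\beta/4$.* By the Cauchy–Schwarz inequality, they contribute at most $C\beta^{1/2}\|Y_\sigma\|_2$ to $\|Y_\sigma\|_\infty$. This proves Eq. (7a).

For Eq. (7b), note that Eq. (A1) gives, for $q\le\beta$ and all $\sigma\in[1,2]$,

$$|\hat Y_\sigma(\xi,t)|\lesssim\int e^{-c\beta q|t-t'|}h_\sigma(t')\,dt'\lesssim\frac{\mathcal G}{\beta q(\xi)}.$$

At a fixed time with $\chi>0$, write $w_n=e^{\beta(n-n_1)}$. Then $|\hat Y_\sigma(\xi)|=|e^{ikn_1}\hat Z(k)|$ at $k=\xi+i\sigma\beta$. This is the norm of an entire function, so its square root is subharmonic.

Average over the disc of radius $\beta/2$ centered at $\xi+3i\beta/2$. The mean of $q^{-1/2}$ there is $O(\beta^{-1/2})$, so $|\hat Y_{3/2}(\xi,t)|\lesssim\mathcal G/\beta^2$. Integration over $q<\beta/4$ proves Eq. (7b).

*Proof of Eq. (7c).* Let $Y=e^{\pm\beta n}Z$ and $h=\|e^{\pm\beta n}G\|_1$. Integrating in the damped direction on $[0,t]$ gives

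$$\int_0^t|\hat Y|^2\lesssim\frac{1}{(\beta q)^2}\int_0^th^2+\frac{|\hat Y(\xi,0)|^2+|\hat Y(\xi,t)|^2}{\beta q}.$$

Since $|\hat Y|^2\le N\|Y\|_2^2$, the set $q<c/N$ carries at most half of $\|Y\|_2^2$. Integration over $q\ge c/N$ gives Eq. (7c).

## Appendix B: The approximate action

Even reflection identifies the chain with an invariant sector of a ring of $2N$ sites. Call a translation-invariant polynomial in $a,\bar a$ *local* if its Fourier coefficient is a smooth, $N$-independent function on the set $\sum\pm k_i=0\pmod{2\pi}$. Its coefficients in space then decay faster than any power. Poisson brackets preserve locality, and all the constructions below respect reflections and $a\to-a$.

Call a monomial *balanced* if it has equally many factors $a$ and $\bar a$. Balanced monomials commute with $\|a\|_2^2$. An unbalanced term can be removed by a Birkhoff transformation with a local generator if its divisor $\sum\pm\omega(k_i)$ stays away from zero.

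In degree four this is always the case. Indeed, $\omega(k)$ is the length of the vector $(\sqrt{v_2},2\sqrt{\phi_2}|\sin(k/2)|)$, so $\omega(k+k')<\omega(k)+\omega(k')$.

In degree six, split each factor with a smooth even cutoff $\Pi(k)$, equal to 1 near $\pi$ and supported where $\omega>3\omega_+/4$. An unbalanced term with at most one factor $1-\Pi$ has a divisor of modulus at least $9\omega_+/4-2\omega_+>0$. We remove these terms as well.

Let $b(a)$ be the degree-five Taylor polynomial of the resulting transformation, and let $I=\|b\|_2^2$. Write $H_4^{\rm bal}$ for the balanced part of the quartic energy. Hölder's inequality gives

$$|b_n-a_n|+\Big|\frac{\partial I}{\partial p_n}-(\Omega^{-1}p)_n\Big|\lesssim\sum_m\frac{|a_m|^3}{(1+|n-m|)^{10}}, \tag{B1}$$

$$|\{I,H\}|\lesssim\|a\|_\infty^4\|(1-\Pi)a\|_2^2+\|a\|_8^8, \tag{B2}$$

$$H=\langle b,\Omega b\rangle+H_4^{\rm bal}(b)+O(\|a\|_6^6). \tag{B3}$$

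The envelope obeys the exact identity

$$\langle b,(\omega_+^2-\Omega^2)b\rangle=\phi_2\Big(\sum_{n=1}^{N-1}|b_n+b_{n-1}|^2+2|b_0|^2+2|b_{N-1}|^2\Big)=\frac{\phi_2\eta^3}{\mu^2}\|\psi'\|_2^2. \tag{B4}$$

When $D\le\delta$, we thus have $\|a\|_\infty\lesssim\eta$, $\|a\|_2^2\lesssim\eta$, $\|a-b\|_2^2\lesssim\eta^5$ and $\|(1-\Pi)a\|_2^2\lesssim\eta^3$. In particular, $|\{I,H\}|\lesssim\eta^7$.

In $H_4^{\rm bal}$, replace each $b_{n+m}$ by $(-1)^mb_n$. By Eq. (B4), the error is $O(\eta^4)$. A uniform staggered field has quartic energy $gu^4/4$ per site, with $u=(b+\bar b)/\sqrt{2\omega_+}$. Hence

$$H_4^{\rm bal}=\frac{3g}{8\omega_+^2}\sum_n|b_n|^4+O(\eta^4).$$

We also have

$$\omega_+-\Omega=\frac{\omega_+^2-\Omega^2}{2\omega_+}+\frac{(\omega_+-\Omega)^2}{2\omega_+},\qquad \lambda-\omega_+=\frac{\phi_2\eta^2}{2\omega_+}+O(\eta^4).$$

The squared term is nonnegative, and its quadratic form is $O(\eta^5)$ on the smooth initial state. Replacing sums over $x_n$ by integrals causes relative errors $O(\eta)$. Substitution in Eq. (B3) gives Eq. (12).

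## Appendix C: Dissipation at the ends

We prove Eq. (13). In this appendix, $\|\cdot\|$ without a subscript is the norm of $L^2(0,t)$. Let $d_n=\min(n+1,N-n)$ and $\beta=\eta-1/N$.

Since $\psi(\pm L/2)=0$ and $D\le\delta$, the Cauchy–Schwarz inequality gives $|\psi(x_n)|^2\lesssim\eta d_n(\delta+e^{-2|x_n|})$. By Eq. (B1),

$$|a_n|+|z_n|\lesssim\eta,\qquad |a_n|^2+|z_n|^2\lesssim\eta^3d_n\big(\delta+e^{-2|x_n|}\big). \tag{C1}$$

For $d_n\le N/4$, the exponential is smaller than $\delta$.

*The nonlinear force seen from the ends.* Define

$$\mathcal N=\sum_n\frac N{d_n}e^{-\beta d_n}\|f_n\|,\qquad \Sigma^2=\sum_ne^{-2\beta d_n}\|z_n\|^2 .$$

Equation (7c), applied from each end, gives $\Sigma\lesssim N^{1/2}\eta^{-1}(\|p_\partial\|+\mathcal N+\eta)$. Bounding two of the three factors in $f$ by Eq. (C1), and using $e^{-\beta d_n}\lesssim e^{-L/2+|x_n|}$, we find

$$\mathcal N\lesssim\delta\eta^3N^{3/2}\Sigma+L\eta^2t^{1/2}e^{-L/2}.$$

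Since $\delta\eta^2N^2=1/L$ is small and $\gamma\|p_\partial\|^2=\eta F$, these two bounds imply

$$\gamma\mathcal N^2\lesssim\eta\,(F/L^2+L^{-4}). \tag{C2}$$

*Reduction to a quadratic form.* Let $B=\lambda\Omega^{-1}-1$. Equations (3), (B1), (B2) and (C1), together with $\gamma\|p_\partial\|\lesssim\eta^{1/2}$, give

$$(\lambda I-H)\Big|_0^t=-\gamma\int_0^tp_\partial\cdot(Bp)_\partial+O\big(\eta^7t+\eta^5t^{1/2}\delta^{3/2}\big). \tag{C3}$$

The error is $o(\eta^3\delta)$ because $\eta^4t\le L^{-5}$.

Let $U=\chi u$, where $\chi$ is now a smooth cutoff supported in $[0,t]$. It equals 1 outside the first and last unit intervals and has bounded derivatives. Then

$$\ddot U+\Omega^2U+\gamma\Gamma\dot U=\chi f+Q,$$

where $Q$ is supported in those two intervals and $|Q_n|\lesssim|z_n|$. Replacing $p$ by $\dot U$ changes the integral in Eq. (C3), and also $\|p_\partial\|^2$, by $O(\eta^3\delta)$.

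Hats now denote Fourier transforms in time, with frequency $\nu$. Define $\lambda'$ like $\lambda$, with $\beta$ in place of $\eta$, so that $\lambda-\lambda'\asymp\eta^2/L$. We have the identity

$$\nu^2B=\Big(\frac\lambda{\lambda'}-1\Big)\nu^2+\frac\lambda{\lambda'}|\nu|(\lambda'-|\nu|)-\lambda\,\mathcal C(\nu)(\Omega^2-\nu^2), \tag{C4}$$

where

$$\mathcal C(\nu)=|\nu|\,\Omega^{-1}(\Omega+|\nu|)^{-1}=\Omega^{-1}-\int_0^\infty e^{-\tau\Omega}e^{-\tau|\nu|}d\tau .$$

We insert Eq. (C4) in $\int\dot U_\partial\cdot(B\dot U)_\partial$ by Plancherel's theorem. The first term contributes at least $c\eta^2\|\dot U_\partial\|^2/L$.

*The last term of Eq. (C4).* We have $(\Omega^2-\nu^2)\hat U=\widehat{\chi f}+\hat Q-i\gamma\nu\Gamma\hat U$. The friction part drops out of the real part, because $\mathcal C$ is real and symmetric.

A contour shift in $k$ bounds the entry of $e^{-\tau\Omega}$ between an end site and site $n$ by $Ce^{-c\tau-cd_n}$. Also, $e^{-\tau|\nu|}$ is the transform of a probability density. The other two parts are therefore bounded by a constant times

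$$\|\dot U_\partial\|\sum_ne^{-cd_n}\|f_n\|+\sup|U_\partial|\sum_ne^{-cd_n}\int|Q_n| .$$

After multiplication by $\gamma$, this is at most $o(\eta^3\delta)+C\gamma\eta^3\delta$.

*The middle term of Eq. (C4).* It is negative only for $|\nu|>\lambda'$. There we write $\nu^2=v_2+2\phi_2+2\phi_2\cosh\kappa$ with $\kappa>\beta$. The contribution is at least $-C\mathcal H$, where

$$\mathcal H=\int_{|\nu|>\lambda'}\sinh^2(\kappa/2)\,|\hat U_\partial|^2\,d\nu .$$

The resolvent $R=(\Omega^2-\nu^2)^{-1}$ satisfies

$$|R_{0n}|=\frac{\sinh[\kappa(N-\frac12-n)]}{2\phi_2\cosh(\kappa/2)\sinh\kappa N}\lesssim e^{-\kappa d_n},$$

and likewise at the other end. Its $2\times2$ end block $R_{\partial\partial}$ is real and symmetric, so $(1+i\gamma\nu R_{\partial\partial})^{-1}$ has norm at most 1. Hence

$$|\hat U_\partial|\lesssim\sum_ne^{-\kappa d_n}\big(|\widehat{\chi f_n}|+|\hat Q_n|\big).$$

For $\kappa\ge\beta$ we have $\sinh(\kappa/2)e^{-\kappa d_n}\lesssim(L/d_n)e^{-\beta d_n}$. By Minkowski's inequality, the force contributes $O(\eta^2\mathcal N^2)$ to $\mathcal H$.

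For the cutoff term, Eq. (C1) gives

$$\sum_ne^{-\kappa d_n}|\hat Q_n|\lesssim(\eta^3\delta)^{1/2}e^{-\kappa}(1+\kappa^{-3/2})+Le^{-\kappa N/4}.$$

The measure $\sinh^2(\kappa/2)\,d\nu$ is $O(\kappa^3)d\kappa$ for $\kappa\le1$ and $O(e^{3\kappa/2})d\kappa$ for $\kappa\ge1$. This term thus contributes $O(\eta^3\delta+L^2N^{-4})=O(\eta^3\delta)$.

With Eq. (C2), we obtain $\gamma\mathcal H\lesssim\eta^3(F/L^2+L^{-4}+\gamma\delta)$. Collecting the three terms gives

$$\gamma\int_0^tp_\partial\cdot(Bp)_\partial\ge\eta^3\big(cF/L-C\gamma\delta-o(\delta)\big).$$

Together with Eq. (C3), this proves Eq. (13).

## Appendix D: Relaxation of the harmonic chain

The law (15) is known from perturbation theory in $\gamma$ [4]. To prove the bound, consider the damped harmonic chain and let

$$M=\sum_{n=1}^{N-1}\Big(n-\frac N2\Big)(p_n+p_{n-1})r_n+\sum_nu_np_n .$$

Direct differentiation gives

$$\dot M=-\frac{\phi_2}2\sum_n(r_n+r_{n+1})^2+\Big\{\frac N2(p_0^2-v_2u_0^2)+\gamma p_0\Big[\Big(\frac N2-1\Big)r_1-u_0\Big]\Big\}+\{\text{mirror image}\}.$$

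The equation of the end site gives $\phi_2p_0r_1=\frac12\frac d{dt}(p_0^2+v_2u_0^2)+\gamma p_0^2$, and $p_0u_0$ is a total derivative. Therefore

$$\int_0^\infty\sum_n(r_n+r_{n+1})^2\,dt\lesssim NH_2(0).$$

In the cosine modes $k=j\pi/N$, the sum equals $4\sum_k\sin^2k\,|u_k|^2$. Applying the same bound to the time derivative of the solution controls the momenta.

Let $h(t)$ be the mean harmonic energy. There are $O(1+N\xi)$ modes with $\sin k<\xi$, each with mean energy $O(T)$. Since $h$ decreases, averaging over $[t,2t]$ gives

$$h(2t)\lesssim T(1+N\xi)+\frac{N}{\xi^2t}\,h(t).$$

Take $\xi^2=CN/t$ with $C$ large. For $t\le N^3$ this yields $h(2t)\le\frac12h(t)+CTN(N/t)^{1/2}$. Induction from $h\le NT$ proves Eq. (15).
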